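\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zt}{{\mathbb{Z}_2}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fP}{\mathfrak{P}}
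\newcommand{\bom}{\bar\omega}
\newcommand{\eps}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE \bf Equivariant Orlik-Solomon algebras: arbitrary\\[3pt] coefficients and homotopy classification}
\bigskip

{\small
\begin{quote}
\noindent {\em Abstract.}
Proudfoot computed the mod 2 cohomology ring of a complexified real arrangement complement, equivariantly for complex conjugation. We extend his presentation to every multiplicative equivariant cohomology theory, and to arrangements tensored with representations of any compact Lie group. We then prove that, for generic arrangements, the mod 2 ring is a complete invariant of the equivariant homotopy type. It follows that in each rank at least 3, exponentially many nonisomorphic oriented matroids of generic arrangements give the same equivariant homotopy type. Thus Proudfoot's reconstruction conjecture fails even for uniform matroids.
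\end{quote}
}

\section{Introduction}

Let $\omega_1,\ldots,\omega_n$ be affine functions on $\R^d$, cutting out an arrangement $\A=\{H_1,\ldots,H_n\}$, and let $\M(\A)\subseteq\C^d$ be the complement of the complexified hyperplanes. The group $\Zt$ acts on $\M(\A)$ by conjugation, and the fixed set is the union of the chambers. We ask how to compute the invariants of this action, and how much they remember about $\A$.

For $S\subseteq\{1,\ldots,n\}$ and a sign vector $u\in\{\pm\}^S$, put
$$H_S=\bigcap_{i\in S}H_i,\qquad H_S^u=\{p\in\R^d\mid u_i\omega_i(p)>0\text{ for all }i\in S\}.$$
Given elements $x,e_1,\ldots,e_n$ of a ring, put $e_i^+=e_i$, $e_i^-=x-e_i$, $e_S=\prod_{i\in S}e_i$ and $e_S^u=\prod_{i\in S}e_i^{u_i}$. Products are taken in increasing order.

\begin{definition}[\cite{P1}]
The {\em equivariant Orlik-Solomon algebra} $A_2(\A)$ is the Borel cohomology ring $H^*_{\Zt}(\M(\A);\Ft)$.
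\end{definition}

\begin{theorem}[{\cite[3.1]{P1}}]\label{old}
The ring $A_2(\A)$ is the quotient of $\Ft[x,e_1,\ldots,e_n]$ by the elements $e_i^+e_i^-$, the elements $e_S^u$ with $H_S^u=\emptyset$, and the elements $x^{-1}(e_S^u-e_S^{-u})$ with $H_S^u=\emptyset\neq H_S$. It is free over $\Ft[x]$. Setting $x=1$ gives the ring of $\Ft$-valued functions on the chambers, in which $e_i$ is the indicator function of $\omega_i>0$.
\end{theorem}

The last of these rings was studied by Varchenko and Gel$'$fand \cite{VG}, and Theorem \ref{old} has since acquired several relatives. Moseley \cite{Mo} treated the circle action on the complement of $\A\otimes\R^3$, and Dorpalen-Barry, Proudfoot and Wang \cite{DPW} extended this to arrangements in a convex open set. Proudfoot \cite{P2} found the rational equivariant $K$- and $KO$-rings of $\M(\A)$, and the subring of the integral $KO$-ring generated by line bundles. Dugger and Hazel \cite{DH} studied the braid arrangement tensored with a representation of a finite group, in Bredon cohomology with constant integer coefficients; they present the ring when the representation has a nonzero fixed vector. There are motivic presentations due to Chatzistamatiou \cite{Ch} and Peng \cite{Pe}.

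In Section \ref{presentation} we give one presentation that holds for every compact Lie group and every multiplicative equivariant cohomology theory (Theorem \ref{main}). It covers integral Borel and Bredon cohomology, integral $K$-theory, and stable cohomotopy. For central arrangements it applies to every nonzero representation, with or without fixed vectors (Corollary \ref{anyrep}). The third family in Theorem \ref{old} is obtained by cancelling $x$, which in general is a zero divisor. We replace it with a telescoping identity among localized Euler classes.

One might expect these richer theories to separate more arrangements than $A_2(\A)$ does. In Sections \ref{salvetti} and \ref{cancellation} we prove that for generic arrangements no homotopy invariant can do so: {\em two generic central arrangements have equivariantly homotopy equivalent complements if and only if their equivariant Orlik-Solomon algebras are isomorphic} (Theorem \ref{complete}). This is an equivariant counterpart of Hattori's theorem \cite{Ha}, by which the ordinary homotopy type depends only on the rank and the number of hyperplanes.

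Proudfoot conjectured in \cite[\S 5]{P1} that a central arrangement with connected matroid has its oriented matroid determined by the equivariant homotopy type of $\M(\A)$. A counterexample is implicit in a recent note of Liu \cite{Li}, who exhibits two arrangements of eight planes that have different oriented matroids and are related by a real Cremona transformation. That construction depends on lines lying in three or more of the planes. In the absence of such degeneracies the evidence pointed the other way: Yagi and Yoshinaga \cite{YY} showed that an arrangement which is generic in codimension 2 has its oriented matroid determined by its filtered Varchenko-Gel$'$fand ring in any characteristic other than 2. In Section \ref{examples} we show that the conjecture nevertheless fails for generic arrangements of $n$ hyperplanes in $\R^r$ whenever $r\geq3$ and $n\geq 2r+4$, and that the number of oriented matroids sharing one equivariant homotopy type can grow exponentially with $n$.

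\section{Equivariant cohomology}\label{EC}

Fix a compact Lie group $G$ and a homotopy commutative ring $G$-spectrum $E$, and write $E^\star$ for the associated $RO(G)$-graded theory \cite{Ma}. Homogeneous classes commute up to a unit of degree zero that depends only on their degrees.

\begin{definition}
Let $\xi$ be a real $G$-vector bundle over a $G$-manifold $B$. A {\em Thom class} of degree $\nu$ is a class $\theta\in E^\nu(\xi,\xi\setminus B)$ that induces a Thom isomorphism for every pullback of $\xi$ to a $G$-manifold. Its restriction to $B$ is the Euler class $x\in E^\nu(B)$. We define $\eps\in E^0(B)$ by $(-1)^*\theta=\eps\theta$, so that $\eps^2=1$ and $\eps x=x$. For a nonzero real number $c$, we put $\langle c\rangle=1$ if $c>0$ and $\langle c\rangle=\eps$ if $c<0$.
\end{definition}

\begin{example}\label{thom}
If $\xi\oplus\R^j\cong B\times W$ for a representation $W$, then the suspension isomorphism provides a Thom class of degree $W-j$ for every $E$. This applies to a representation regarded as a bundle over a point, and to the tangent bundle of the unit sphere $S(W)$.
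\end{example}

Let $M$ be a $G$-manifold over $B$, and let $h$ be an equivariant section of $\xi^{\oplus k}$ on $M$. Pulling back the product of $k$ Thom classes gives an element of $E^{k\nu}(M,M\setminus h^{-1}(0))$. If $Z$ is an invariant open and closed subset of $h^{-1}(0)$, then $E^{k\nu}(M,M\setminus Z)$ is a summand of this group by excision. We write $[h,Z]\in E^{k\nu}(M)$ for the image of the component in that summand.

\begin{lemma}\label{rules}
The class $[h,Z]$ is additive in $Z$, and $[h,h^{-1}(0)]=x^k$. Moreover,
$$[h,Z][h',Z']=[(h,h'),Z\cap Z']\qquad\text{and}\qquad [gh,Z]=\langle\det g\rangle[h,Z]\quad\text{for }g\in GL_k(\R).$$
\end{lemma}

\begin{proof}
All but the last statement follow from excision and the naturality of relative products. For the last, join $g$ to $\operatorname{diag}(\pm1,1,\ldots,1)$ by a path in $GL_k(\R)$. The zero set does not change along the path.
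\end{proof}

\section{The presentation}\label{presentation}

Fix $\xi$ and $\theta$ as above, and a nonempty convex open set $\K\subseteq\R^d$. For the sake of induction we allow the $\omega_i$ to be arbitrary affine functions, possibly constant or proportional. Let $\bom_i$ be the linear part of $\omega_i$, which also defines a map $\xi^{\oplus d}\to\xi$, and put
$$\M_\xi=\M_\xi(\A,\K)=\big\{(p,w)\in\K\times\xi^{\oplus d}\;\big|\;(\omega_i(p),\bom_i(w))\neq(0,0)\text{ for all }i\big\}.$$
When $\xi$ is the sign representation $\sigma$ of $\Zt$ and $\K=\R^d$, this is $\M(\A)$. Define
$$e_i^\pm=\big[\bom_i(w),\ \{\bom_i(w)=0,\ \pm\omega_i(p)>0\}\big]\in E^\nu(\M_\xi).$$
Lemma \ref{rules} gives $e_i^++e_i^-=x$, so this agrees with our earlier notation for $e_i=e_i^+$. Call $S$ an {\em nbc set} if $H_S$ meets $\K$ and no $\omega_j$, $1\leq j\leq n$, is in the linear span of $\{\omega_i\mid i\in S,\ i>j\}$.

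\begin{theorem}\label{main}
The ring $E^\star(\M_\xi)$ is a free $E^\star(B)$-module with basis the $e_S$, where $S$ ranges over the nbc sets. It is obtained from $E^\star(B)$ by adjoining $e_1,\ldots,e_n$, which commute with scalars as classes of degree $\nu$ do, and imposing the following relations:
\begin{enumerate}
\item[1)] $e_ie_j=\eps\, e_je_i$ and $e_i^+e_i^-=0$ for all $i,j$;
\item[2)] $e_S^u=0$ if $H_S^u\cap\K=\emptyset$;
\item[3)] for each minimal linear dependence $\sum_{j=0}^k\lambda_j\omega_{i_j}=0$, with $i_0<\cdots<i_k$ and $u_j=\operatorname{sign}\lambda_j$,
$$\sum_{j=0}^k(-1)^j\,\big\langle(-1)^j\lambda_j\big\rangle\prod_{l<j}e_{i_l}^{u_l}\prod_{l>j}e_{i_l}^{-u_l}=0.$$
\end{enumerate}
\end{theorem}

\begin{proof}
The first two families follow from Lemma \ref{rules}: a transposition has determinant $-1$, and the products said to vanish have the form $[h,\emptyset]$.

For the third, let $h_j=(\bom_{i_l}(w))_{l\neq j}$. The dependence gives $h_j=g_jh_0$ with $\det g_j=(-1)^j\lambda_j/\lambda_0$. In particular the $h_j$ have a common zero set $Z$, on which no $\omega_{i_l}(p)$ vanishes. For $0\leq j\leq k+1$, let $Z_j$ be the part of $Z$ where $\lambda_l\omega_{i_l}(p)$ is positive for $l<j$ and negative for $l\geq j$. Then
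$$\big\langle(-1)^j\lambda_j\big\rangle\prod_{l<j}e_{i_l}^{u_l}\prod_{l>j}e_{i_l}^{-u_l}
=\big\langle(-1)^j\lambda_j\big\rangle[h_j,Z_j\sqcup Z_{j+1}]
=\langle\lambda_0\rangle\big([h_0,Z_j]+[h_0,Z_{j+1}]\big).$$
The alternating sum telescopes, and $Z_0=Z_{k+1}=\emptyset$ by the dependence.

We prove the statement about bases by deletion and restriction, as in \cite{OT}. If $n=0$, then $\M_\xi$ retracts equivariantly onto $B$. If $\omega_n$ is identically zero, then $\M_\xi$ is empty and there are no nbc sets. If $\omega_n$ has no zero on $\K$, then deleting it changes neither the space nor the nbc sets. Otherwise, let $\M'$ be the space defined by $\omega_1,\ldots,\omega_{n-1}$, and let $\M''$ be the space defined by their restrictions to $H_n\cap\K$. Then $\M''=\M'\setminus\M_\xi$ is the transverse zero locus in $\M'$ of the section $(\omega_n(p),\bom_n(w))$ of $\R\oplus\xi$. We obtain an exact sequence
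$$\cdots\to E^\star(\M')\to E^\star(\M_\xi)\overset{\delta}{\longrightarrow}E^{\star+1}(\M',\M_\xi)\cong E^{\star-\nu}(\M'')\to\cdots.$$
On the complement of the zero section of $\R\oplus\xi$, the class of the positive ray has coboundary $\pm$ the suspension of $\theta$. Hence $\delta(e_n)$ is the Thom class of $\M''$ up to sign, and $\delta(\alpha e_n)$ is a unit times $\alpha|_{\M''}$ for all homogeneous $\alpha\in E^\star(\M')$. The nbc sets not containing $n$ are those of $\M'$, and $S\sqcup\{n\}$ is an nbc set exactly when $S$ is one for $\M''$. By induction, $\delta$ takes the nbc monomials containing $e_n$ to a basis. So $\delta$ is surjective, the sequence breaks into short exact sequences, and the nbc monomials form a basis.

It remains to see that these monomials span the abstractly presented algebra. By the first family, that algebra is spanned by all of the $e_S$. If $H_S$ misses $\K$, then the convex set $(\omega_i)_{i\in S}(\K)$ misses the origin, and so misses some open orthant. The second family then expresses $e_S$ in terms of shorter monomials. If $H_S$ meets $\K$ but $S$ is not an nbc set, there is a minimal dependence with $i_1,\ldots,i_k\in S$. The third family expresses $e_S$ in terms of shorter monomials and monomials of the same length with a smaller sum of indices. Induction completes the proof.
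\end{proof}

\begin{example}
For $\xi=\sigma$ and mod 2 Borel cohomology we have $\eps=1$, and the sum in the third family is $x^{-1}(e_S^u-e_S^{-u})$ for $S=\{i_0,\ldots,i_k\}$. Thus we recover Theorem \ref{old}. Over the integers we have $\eps=-1$. Writing $\Z^-$ for the sign module, we find that
$$H^*_{\Zt}(\M(\A);\Z)\oplus H^*_{\Zt}(\M(\A);\Z^-)$$
is generated over $\Z[x]/(2x)$ by anticommuting classes $e_i\in H^1_{\Zt}(\M(\A);\Z^-)$, subject to $e_i^2=xe_i$, the second family, and
$$\sum_j u_j\prod_{l<j}e_{i_l}^{u_l}\prod_{l>j}e_{i_l}^{-u_l}=0.$$
At $x=0$ these become the integral Orlik-Solomon relations. Taking instead $G=S^1$ and $\xi=\C$ gives the rings of \cite{Mo,DPW}.
\end{example}

\begin{corollary}\label{anyrep}
Let $\omega_0,\ldots,\omega_n$ be nonzero linear forms on $\R^{d+1}$, and let $W$ be any nonzero orthogonal representation of $G$. The $E$-cohomology of $\{z\in W^{d+1}\mid\omega_i(z)\neq0\text{ for all }i\}$ is free over $E^\star(S(W))$. It is presented by Theorem \ref{main}, applied to the restrictions of $\omega_1,\ldots,\omega_n$ to $\{\omega_0=1\}$, with $B=S(W)$ and $\nu=W-1$.
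\end{corollary}

\begin{proof}
Scaling retracts the space onto the locus where $b=\omega_0(z)$ is a unit vector. The decomposition $W=\R b\oplus T_bS(W)$ identifies this locus with $\M_\xi$ for $\xi=TS(W)$, and Example \ref{thom} applies.
\end{proof}

\section{The Salvetti complex of a generic arrangement}\label{salvetti}

From now on the group is $\Zt$. We call a central arrangement $\A=\{H_0,\ldots,H_m\}$ in $\R^{d+1}$ {\em generic} if $m\geq d$ and any $d+1$ of its defining forms are independent. Let $\T(\A)\subseteq\Ft^{m+1}$ be the set of sign vectors of its chambers, written additively.

\begin{theorem}\label{complete}
For generic arrangements $\A$ and $\A'$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\M(\A)$ and $\M(\A')$ are equivariantly homotopy equivalent.
\item[(b)] $A_2(\A)$ and $A_2(\A')$ are isomorphic as graded rings.
\item[(c)] An affine isomorphism of the ambient $\Ft$-vector spaces takes $\T(\A')$ onto $\T(\A)$.
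\end{enumerate}
\end{theorem}

The difficult implication is that (c) implies (a). In this section we reduce it to a question about matrices over a group ring, which we answer in the next. The plan is to show that a determinant obstruction vanishes and then to cancel free summands. It is modeled on the classification of 2-complexes with finite fundamental group, for which see \cite{HK}.

Put $H_0$ at infinity. This gives $m$ affine hyperplanes in general position in $\R^d$, whose complexified complement $U$ satisfies $\M(\A)\cong U\times\C^*$ equivariantly. To each face $F$ of the affine arrangement, associate the face of the cube $[0,1]^m$ whose $i^{\text{th}}$ factor is $\{0\}$, $\{1\}$ or $[0,1]$ according as $\omega_i$ is positive, negative or zero on $F$. These cubes form the dual complex $Q$ of the arrangement. Let $T=(\R/2\Z)^m$, with the involution $\theta\mapsto-\theta$. Let $X\subseteq T$ and $\tilde X\subseteq\R^m$ be the preimages of $Q$ under the coordinatewise folding maps onto $[0,1]^m$. The cubical complex $X$ is a form of the Salvetti complex \cite{Sa}. It has dimension $d$, its vertices are fixed and correspond to the chambers, and its other cells are permuted freely. The next lemma is a version of \cite[4.1]{P1}.

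\begin{lemma}\label{model}
The spaces $U$ and $X$ are equivariantly homotopy equivalent, compatibly with the map $(\frac1\pi\arg\omega_i)_i:U\to T$.
\end{lemma}

\begin{proof}
For a face $F$, let $T_F\subseteq T$ be the open set where $\cos\pi\theta_i$ has the sign of $\omega_i|_F$ for every $i$ with $F\not\subseteq H_i$. Any nonempty intersection of these sets is another one. Their preimages cover $U$, and they cover $X$. The set $T_F$ and the set $X\cap T_F$ both retract equivariantly onto the subtorus given by the hyperplanes containing $F$. The preimage of $T_F$ in $U$ consists of the points whose real part is in the open star of $F$. Scaling toward a point of $F$ shows that it too is equivalent to that subtorus, because the hyperplanes containing $F$ are independent. By gluing, both $U$ and $X$ map to $\bigcup T_F$ by equivariant homotopy equivalences.
\end{proof}

For the rest of this section, assume that $2\leq d\leq m-3$. Hattori \cite{Ha} proved that $U$ is homotopy equivalent to the $d$-skeleton of the minimal product cell structure on $T$. Consequently $(T,X)$ is $d$-connected, $H_d(X)\to H_d(T)$ is injective, $\tilde X$ is the universal cover of $X$ and is $(d-1)$-connected, and $X$ has Euler characteristic $(-1)^d\beta$, where $\beta=\binom{m-1}{d}$.

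The lifts of the $\Zt$-action to $\tilde X$ form the group $\Gamma=\Z^m\rtimes\Zt$. It consists of the translations by $2\Z^m$ and the {\em inversions} $\tau_u(\theta)=2u-\theta$ for $u\in\Z^m$. The basic translations $t_1,\ldots,t_m$ are the meridians of the hyperplanes, and $t_0=(t_1\cdots t_m)^{-1}$ is the meridian of $H_0$. Put
$$\Lambda=\Z[t_1^{\pm1},\ldots,t_m^{\pm1}],\qquad R=\Z\Gamma,\qquad y_i=1-t_i,\qquad P=H_d(\tilde X)=\pi_d(\tilde X).$$
Let $C_*$ be the cellular chain complex of $\tilde X$ relative to the points with nontrivial stabilizer. It is a complex of free left $R$-modules, and $P$ is the module of cycles in $C_d$. Let $\fa\subseteq R$ be the two-sided ideal generated by the coordinates of elements of $P$; it is additively generated by the values on $P$ of the linear forms on $C_d$.

After we invert any $y_i$, the absolute chain complex of $\tilde X$ has homology only in its top degree, and therefore splits over $\Lambda[y_i^{-1}]$. In particular,
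\begin{equation}\label{split}
\text{$P[y_i^{-1}]$ is a $\Lambda[y_i^{-1}]$-direct summand of $C_d[y_i^{-1}]$, of rank $\beta$.}
\end{equation}

Now let $X'$ be the complex of a second generic arrangement with the same $d$ and $m$, or of the same arrangement in another chart. Let $f:X'\to X$ be an equivariant cellular map that is bijective on fixed points and on $\pi_1$. We use a lift of $f$ to identify the two groups $\Gamma$. Let $L\subseteq C_d\oplus C'_{d-1}$ be the module of $d$-cycles in the algebraic mapping cone of $f$. It contains $P$, and the top differential of the cone is a map $B:C'_d\to L$.

\begin{lemma}\label{cone}
After elementary expansions of $X'$, both $C'_d$ and $L$ are free of the same rank $N\geq3$. We have $L=P+B(C'_d)$, and the coordinates of $P$ in $L$ generate $\fa$. If $B+Y$ is bijective for some $R$-linear map $Y:C'_d\to P$, then $X'$ and $X$ are equivariantly homotopy equivalent.
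\end{lemma}

\begin{proof}
The cone is also quasi-isomorphic to the cone formed from absolute chains. So it is exact in degrees less than $d$, and its homology in degree $d$ is the cokernel of $P'\to P$. Thus $L=P+B(C'_d)$, and $L$ is a stably free direct summand of $C_d\oplus C'_{d-1}$. This also gives the claim about $\fa$. The complexes $X$ and $X'$ have equal Euler characteristics and equal numbers of fixed points, so $L$ and $C'_d$ have equal ranks. Attach to $X'$ a free orbit of $d$-discs, each along a single boundary point, and let $f$ collapse them. This adds a copy of $R$ to both $C'_d$ and $L$, and repeating it makes $L$ free.

Given $Y$, alter $f$ on one $d$-cell in each orbit by the corresponding element of $\pi_d(\tilde X)$, and extend equivariantly. This replaces $B$ by $B+Y$. If $B+Y$ is bijective then the cone is acyclic, so the new map is a homotopy equivalence. It is bijective on fixed points, so the equivariant Whitehead theorem applies.
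\end{proof}

If $f$ is already an equivalence, then $B$ is an isomorphism carrying $P'$ onto $P$, so $\fa'=\fa$. We may therefore compute elements of $\fa$ with any hyperplane at infinity, and with any coorientations.

\begin{lemma}\label{relations}
The ideal $\fa$ has the following properties.
\begin{enumerate}
\item[(1)] It is contained in $\sum_i y_iR$.
\item[(2)] For $1\leq i\leq m$, it contains $y_i(1\pm\tau_i)$ for some inversion $\tau_i$ and some sign.
\item[(3)] For distinct $i,j,k\in\{0,\ldots,m\}$, it contains one of $y_iy_j$, $y_iy_k$, $y_jy_k$.
\item[(4)] If $i\neq j$ and $y_iy_j\notin\fa$, then $\fa$ is annihilated by a character $\chi_{ij}:\Gamma\to\{\pm1\}$ for which $\chi_{ij}(t_k)=-1$ exactly when $k\in\{i,j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $P$ maps to zero in $H_d(T)$, and hence in $H_d(X)\subseteq C_d(X)$. This is (1).

For the rest we use cycles of a kind familiar from reflection groups \cite[Ch.~8]{Da}. Any set $S$ of $d+1$ affine hyperplanes bounds a simplex $\Delta$. Coorient them so that $\Delta=\{\omega_i\geq0,\ i\in S\}$, and let $r_i$ be the reflection of $\R^m$ in $\theta_i=1$. We identify a vertex $v$ of the arrangement with the set of $d$ hyperplanes through it. Let $c_v\subseteq Q$ be its dual cube, oriented by means of $\R^d$. The boundary of $\sum_{v\in\Delta}c_v$ consists of cubes dual to edges that leave $\Delta$, and each of those is fixed pointwise by some $r_i$ with $i\in S$. Hence
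$$z=\prod_{i\in S}(1-r_i)\sum_{v\in\Delta}c_v$$
lies in $P$. If $v\in\Delta$ and $i\in S\setminus v$, then $c_v$ lies in $\theta_i=0$, where $r_i$ agrees with $t_i$. The part of $z$ over $c_v$ is therefore $\prod_{i\in S\setminus v}y_i\prod_{i\in S\cap v}(1-r_i)\,c_v$. Among the cubes $\prod_{i\in J}r_i\,c_v$ with $J\subseteq v$, the only ones in the $\Gamma$-orbit of $c_v$ are $c_v$ itself and, for $J=v$, its image under an inversion $\tau$. So the coefficient of $c_v$ in $z$ is
$$y_i\big(1+(-1)^d\tau\big)\ \text{ if }S\setminus v=\{i\},\qquad y_iy_j\ \text{ if }S\setminus v=\{i,j\}.$$
The first formula gives (2).

Let $\ell$ be a projective line cut out by $d-1$ of the hyperplanes, none of them $H_i$ or $H_j$. The remaining hyperplanes meet $\ell$ in at least five distinct points. Suppose that $H_i$ and $H_j$ are not cyclically adjacent on $\ell$. Putting a suitable hyperplane at infinity, we find a vertex $v$ between them. Take $S$ to consist of $i$, $j$ and the hyperplanes containing $\ell$. The second formula gives $y_iy_j\in\fa$. Given $i,j,k$, we can choose $\ell$ in none of the three hyperplanes, and they cannot be pairwise adjacent on it. This proves (3).

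If $y_iy_j\notin\fa$, then $H_i$ and $H_j$ are adjacent on every such line. Put $H_i$ at infinity. Any two vertices off $H_j$ that share $d-1$ hyperplanes are then on the same side of $H_j$, and so all vertices off $H_j$ are on one side. Every chamber of the arrangement with $H_j$ deleted has a vertex, so those not cut by $H_j$ all lie on that side. They number $\sum_{k\leq d}\binom{m-1}{k}-\sum_{k<d}\binom{m-1}{k}=\beta$. Let $\chi$ be either of the two characters with the prescribed values on the $t_k$. Our count says that $\sum_u\chi(\tau_u)=\pm\beta$, where $u$ runs over the vertices of $Q$, and the two characters give opposite signs. The absolute chain complex of $\tilde X$, tensored over $R$ with $\Q_\chi$, has Euler characteristic
$$\tfrac12\Big((-1)^d\beta+\sum_u\chi(\tau_u)\Big).$$
Its homology is concentrated in degree $d$, since $\chi(y_j)\neq0$. For one choice of $\chi$ it therefore has no nonzero $d$-cycles, and then $\chi(\fa)=0$.
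\end{proof}

Put $s_i=t_i-t_i^{-1}\in\Lambda y_i$. These elements anticommute with every inversion, and $\fs=\sum_{i=1}^m s_iR$ is a two-sided ideal. The quotient $R/\fs$ is the group ring of $\Gamma^{\rm ab}\cong(\Z/2)^{m+1}$.

\begin{lemma}\label{units}
We have $2\fs^2\subseteq\fa\fs+\fs\fa$. Every element of $1+\fs$ is congruent modulo $\fa$ to an element of $\Gamma$. Every unit of $R/(\fa+\fs)$ is the image of an element of $\pm\Gamma$.
\end{lemma}

\begin{proof}
Let $a_i=y_i(1\pm\tau_i)\in\fa$. Then
$$a_is_j+s_ja_i=2y_is_j\qquad\text{and}\qquad a_it_j-t_j^{-1}a_i=y_is_j.$$
The first identity gives the first statement. The second shows that $\fs^2\subseteq\fa$, and that translations fix $t_j^2-1$ modulo $\fa$. Right multiplication by $\tau_j$ changes $t_j^2-1\in\Lambda y_j$ at most by a sign modulo $\fa$. So every element of $1+\fs$ is congruent to one of the form $1+\sum n_j(t_j^2-1)\equiv\prod t_j^{2n_j}$, with $n_j\in\Z$.

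Now work in the commutative ring $R/(\fa+\fs)$, with indices in $\{0,\ldots,m\}$. Here $y_i^2=2y_i$, and products of three distinct $y_i$ vanish by Lemma \ref{relations}(3). By Lemma \ref{relations}(2), the ring is additively spanned by $1$, $\tau_0$, the $y_i$, and the products $y_iy_j$ with $i\neq j$. The last of these span an ideal $\fw$. Multiplying $t_0\cdots t_m=1$ by $y_i$ gives $2y_i=\sum_{j\neq i}y_iy_j\in\fw$.

Let $\delta$ be a unit. Setting all $t_i=1$ gives a map to $\Z[\Zt]$ by Lemma \ref{relations}(1), and the units of that ring are $\pm1$ and $\pm\tau_0$. Multiplying by an element of $\pm\Gamma$, we may thus assume that $\delta\equiv1+\sum n_iy_i\equiv\prod t_i^{n_i}$ modulo $\fw$, and then that $\delta=1+\sum_{i<j} b_{ij}y_iy_j$ with $b_{ij}\in\Z$. If $y_iy_j\neq0$, then Lemma \ref{relations}(4) gives $1+4b_{ij}=\chi_{ij}(\delta)=\pm1$, so $b_{ij}=0$. Hence $\delta=1$.
\end{proof}

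\section{Cancellation}\label{cancellation}

Assume that $2\leq d\leq m-3$ and $m\geq6$, so that $\beta\geq\binom{m-1}{2}\geq m+3$. Choose bases in Lemma \ref{cone}, so that $P\subseteq R^N$ consists of row vectors; statement \eqref{split} holds for this embedding as well. Let $\fP\subseteq M_N(R)$ be the left ideal of matrices whose rows lie in $P$.

\begin{proposition}\label{cancel}
If $B\in M_N(R)$ and $R^N$ is spanned by $P$ and the rows of $B$, then $B+\fP$ contains an invertible matrix.
\end{proposition}

Neither the hypothesis nor the conclusion changes if we replace $B$ by $gB+Y$, with $g\in GL_N(R)$ and $Y\in\fP$. We call this {\em moving} $B$. Right multiplication by an element of $1+\fP$ is a move. The hypothesis says that $1-A_0B\in\fP$ for some matrix $A_0$, so $\det B$ is a unit in $R/(\fa+\fs)$.

We will use three known results.
\begin{itemize}
\item If the ring $O$ is finitely generated as an abelian group and $N\geq3$, then $GL_N(O)/E_N(O)\cong K_1(O)$, where $E_N$ is the elementary subgroup \cite{Ba,Va}.
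\item For $N\geq3$, the kernel of $SL_N(\Z)\to SL_N(\Z/q)$ is the normal closure of $1+qE_{12}$ \cite{Me}.
\item Let $S$ be a noetherian affine scheme, and let $\Sigma\subseteq\mathbb A^J_S$ be constructible of dimension less than $J$. If each fiber of $\mathbb A^J_S\to S$ has a rational point outside $\Sigma$, then some section avoids $\Sigma$ \cite[2.1]{GLL}.
\end{itemize}

\begin{lemma}\label{kone}
Let $O$ be a quotient of $R$ that is finitely generated as an abelian group. Let $\fn\subseteq O$ be a nilpotent ideal, additively generated by elements $q\phi$, where $q\in P$ and $\phi$ is a column vector. Suppose that $B$ is invertible over $O$, with class in the subgroup of $K_1(O)$ generated by $\pm\Gamma$ and $1+\fn$. Then $B$ can be moved to a matrix equal to $1$ over $O$.
\end{lemma}

\begin{proof}
Each power of $\fn$ is also spanned by elements $q\phi$. Filtering by these powers, we see that $1+\fn$ is generated by units $1+q\phi$. Such a unit has the same class as the matrix $1+\phi q\in1+\fP$. The invertible matrices in the image of $1+\fP$ form a group. So we can make the class of $B$ trivial by multiplying on the right by an element of $1+\fP$, and on the left by a diagonal matrix with entries in $\pm\Gamma$. Then $B$ lies in $E_N(O)$, which is the image of $E_N(R)$.
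\end{proof}

\begin{lemma}\label{deep}
For every $h\geq1$, the matrix $B$ can be moved to one congruent to $1$ modulo $\fs^h$.
\end{lemma}

\begin{proof}
Let $O=R/\fs^h$. For a character $\chi:\Gamma\to\{\pm1\}$, let $P_\chi$ be the saturation of $\chi(P)$ in $\Z^N$. If $\chi$ is trivial on translations, then $\chi(P)=0$ by Lemma \ref{relations}(1). Otherwise it takes the value $4$ on some central element $y_i(1-t_i^{-1})$. After inverting that element and $2$, we can average the splitting \eqref{split} to make it $R$-linear. Hence there is a constant $c$ with $2^cP_\chi\subseteq\chi(P)$ for all $\chi$. Put $k=c+m+3$.

{\em Step 1.} The ring $O/2^k$ is finite and local, and $\fa$ maps into its maximal ideal. So $B$ is invertible over it, and its class in $K_1$ is that of a unit $\delta$. Modulo $\fa+\fs$ we have $\delta=\det B$, so Lemma \ref{units} gives $\delta\in\pm\Gamma\,(1+\fa)$. By Lemma \ref{kone}, we may assume that $B=1$ over $O/2^k$.

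{\em Step 2.} We claim that for each $\chi$ there is $g_\chi\in SL_N(\Z)$, congruent to $1$ modulo $2^k$, such that the rows of $g_\chi-\chi(B)$ lie in $2^kP_\chi$. If $P_\chi=0$, then $\chi(B)$ is invertible and congruent to $1$ modulo $4$, so we take $g_\chi=\chi(B)$. Otherwise, choose a basis of $\Z^N$ whose first $\rho>0$ members span $P_\chi$. The last $N-\rho$ columns of $\chi(B)$ form a matrix whose rows span $\Z^{N-\rho}$, so they are the last columns of some element of $SL_N(\Z)$. Modulo $2^k$ this element has the block form $\left(\begin{smallmatrix}*&0\\ *&1\end{smallmatrix}\right)$. Since $SL_\rho(\Z)\to SL_\rho(\Z/2^k)$ is onto, right multiplication by an element of $SL_N(\Z)$ of the same block form makes it congruent to $1$, without changing the last columns. This proves the claim.

Write $g_\chi-\chi(B)=2^{m+3}\chi(Y_\chi)$ with $Y_\chi\in\fP$. Let $\eta_\chi\in R$ lift $\sum_{\gamma\in\Gamma^{\rm ab}}\chi(\gamma)\gamma$, so that $\chi(\eta_\chi)=2^{m+1}$ and all other characters vanish on $\eta_\chi$. Adding $\sum_\chi4\eta_\chi Y_\chi$ to $B$, we arrange that $\chi(B)=g_\chi$ for all $\chi$, and that $B=1$ over $O/4$.

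Next write $g_\chi$ as a product of $SL_N(\Z)$-conjugates of $1\pm2^kE_{12}$, and replace $2^k$ by $2^{c+2}\eta_\chi$ in this expression. The result is an element of $GL_N(R)$ that is congruent to $1$ modulo $4$, and is sent to $g_\chi$ by $\chi$ and to $1$ by the other characters. Dividing $B$ on the left by these matrices gives $B\equiv1$ modulo $\fs$, and still $B=1$ over $O/4$. Since $R/\fs$ is torsion-free, $B=1$ over $O/4\fs$.

{\em Step 3.} The ideal $\fs$ is nilpotent in $O$. So $B$ is invertible over $O$, and by Gaussian elimination its class is that of a unit $1+4w$ with $w\in\fs$. We have $\tau_0w\tau_0^{-1}\equiv-w$ modulo $\fs^2$, and therefore
$$1+4w\equiv\tau_0(1-2w)\tau_0^{-1}(1-2w)^{-1}\pmod{2\fs^2}.$$
Commutators are trivial in $K_1(O)$, and $2\fs^2\subseteq\fa\fs+\fs\fa$. Now apply Lemma \ref{kone} with $\fn$ the image of $\fa\fs+\fs\fa$.
\end{proof}

For a row vector $v$ over $R$, let $o(v)$ be the right ideal generated by its entries.

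\begin{lemma}\label{general}
There is a two-sided ideal $\fb$, containing a power of $\fs$, with the following property. Suppose that $p\in P$, that $a'$ is a row vector, that $a\in1+\fb$, and that $o(p,a',a)=R$. Then $\fb\subseteq o(p+aq,a')$ for some $q\in P$.
\end{lemma}

\begin{proof}
Let $\fz\subseteq\Lambda$ be the ring of invariants of the inversions. It is a central noetherian subring of dimension $m+1$, and $R$ is finite over it. Let $\fc=(s_1^2,\ldots,s_m^2)\subseteq\fz$, and let $D$ be the complement of $V(\fc)$ in $\operatorname{Spec}\fz$. Once $s_i^2$ is inverted, $\Lambda$ is a Galois extension of $\fz$ with basis $1,t_i$, and $R$ becomes $\operatorname{End}_\fz(\Lambda)=M_2(\fz)$. So at a point of $D$ with residue field $\kappa$, the fiber of $R^N$ consists of the $2\times2N$ matrices over $\kappa$. By \eqref{split}, the fiber of $P$ consists of those whose rows lie in a certain subspace of dimension $\beta$.

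We first show, for any $a\in R$ with $o(p,a',a)=R$ and any $j\geq0$, that
\begin{equation}\label{gp}
\text{$o(p+aq,a')$ contains a power of $\fc$ for some $q\in\fc^jP$.}
\end{equation}
Choose $\fz$-module generators $q_1,\ldots,q_J$ of $\fc^jP$; they span the fiber of $P$ at each point of $D$. Let $\Sigma\subseteq\mathbb A^J_D$ be the closed set of $(x_1,\ldots,x_J)$ at which the two-row matrix $(p+a\sum x_iq_i,\,a')$ has rank less than $2$. We examine $\Sigma$ over a point of $D$.

If $a$ has rank $2$ there, then $p+aq$ is an arbitrary element of the fiber of $P$, and the fiber of $\Sigma$ has codimension at least $\beta-1$. If $a$ has rank $1$, we may assume that its second row is zero. The second row of $(p+aq,a')$ is then fixed and nonzero, while the first row of $p+aq$ is arbitrary in a space of dimension $\beta$. The codimension is again at least $\beta-1$. If $a$ has rank $0$, the fiber of $\Sigma$ is empty. In each case there is a rational point outside $\Sigma$. Moreover,
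$$\dim\Sigma\leq(m+1)+J-(\beta-1)<J.$$
By \cite{GLL}, some section over $\operatorname{Spec}\fz$ avoids $\Sigma$. For the corresponding $q$, the finite $\fz$-module $R/o(p+aq,a')$ is supported on $V(\fc)$. This proves \eqref{gp}.

Taking $p=0$, $a'=0$ and $a=1$, we obtain $q_0\in P$ and $l$ with $\fc^lR\subseteq o(q_0)$. Put $\fb=\fc^{l+1}R$, which contains a power of $\fs$. Given $p,a',a$ as in the lemma, first replace $p$ by $p+a(q_0-p)$, which is congruent to $q_0$ modulo $\fb$. Then apply \eqref{gp} with $j=l+1$. The resulting right ideal $\mathfrak o=o(p+aq,a')$ satisfies $\fc^lR\subseteq\mathfrak o+\fc^{l+1}R$. Iterating gives $\fc^lR\subseteq\mathfrak o+\fc^{j}R$ for all $j$. Since $\mathfrak o$ contains a power of $\fc$, it contains $\fb$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cancel}]
By Lemma \ref{deep} we may assume that $B\equiv1$ modulo $\fb$. The matrix $A=1+(1-B)A_0$ then satisfies $A\equiv1$ modulo $\fb$ and $1-AB=(1-B)(1-A_0B)\in\fP$.

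Call $\Phi\in GL_{N+k}(R)$ a {\em $k$-completion} if its first $N$ columns differ from $\binom B0$ by a matrix with rows in $P$, and its lower right $k\times k$ block is congruent to $1$ modulo $\fb$. The matrix
$$\begin{pmatrix}B&-1\\1-AB&A\end{pmatrix}=\begin{pmatrix}1&0\\-A&1\end{pmatrix}\begin{pmatrix}B&-1\\1&0\end{pmatrix}$$
is an $N$-completion, and we want a $0$-completion. We reduce $k$ in the manner of Bass's cancellation theorem \cite[Ch.~IV]{Ba}.

The last row of a $k$-completion is $(p,a',a)$ with $p\in P$, $a'\equiv0$ and $a\equiv1$ modulo $\fb$, and $o(p,a',a)=R$. Take $q$ from Lemma \ref{general}, and add the last column times $q$ to the first $N$ columns. Since $1-a\in o(p+aq,a')$, adding a combination of the other columns to the last makes the corner entry $1$. Use that entry to clear the rest of the last row by column operations. These operations change the first $N$ columns only by rows in $P$, and they do not change the next $k-1$ columns modulo $\fb$. Deleting the last row and column leaves a $(k-1)$-completion.
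\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Clearly (a) implies (b). By Theorem \ref{old}, $A_2(\A)$ embeds in $\Ft^{\T(\A)}[x^{\pm1}]$, and its degree one part is identified with the space of elements $x\phi$, where $\phi$ is an affine function on $\Ft^{m+1}$. The only one of these that is not a zero divisor is $x$. So a graded isomorphism preserves $x$, and induces a bijection of chambers under which affine functions correspond. Thus (b) implies (c).

Assume (c). The two arrangements have the same $m$, and also the same $d$, since the number of chambers is $2\sum_{k\leq d}\binom mk$. If $d\leq1$ or $d\geq m-2$, then the rank or the corank is at most $2$. In this case there is only one uniform oriented matroid up to relabeling and reorientation, so (a) follows from Lemma \ref{model}. The same conclusion holds for $(d,m)=(2,5)$, because Example \ref{six} below shows that (c) then forces the oriented matroids to be isomorphic. We may therefore assume that $2\leq d\leq m-3$ and $m\geq6$.

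The fixed set of $X$ is the quotient of $\T=\T(\A)$ by the all-ones vector $\mathbf 1$. If $K$ is the group of translations preserving $\T$, then this quotient is affinely equivalent to $(\T/K)\times(K/\langle\mathbf 1\rangle)$. Hence (c) provides an affine automorphism of $\Ft^m$ taking the fixed set of $X'$ onto that of $X$. As $GL_m(\Z)\to GL_m(\Ft)$ is onto, it extends to an equivariant affine homeomorphism of $T$. Restrict this map to $X'$. The pair $(T,X)$ is $d$-connected, and $X'$ is built from its fixed set with free cells of dimension at most $d$. So the restriction can be deformed equivariantly, relative to the fixed set, to a cellular map $f:X'\to X$. This map is bijective on fixed points and on $\pi_1$. Lemma \ref{cone} and Proposition \ref{cancel} show that $X'$ and $X$ are equivariantly homotopy equivalent. Multiplying by $\C^*$ gives (a).
\end{proof}

\section{Examples}\label{examples}

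Both of our examples are obtained from a cyclic arrangement by flips, in the sense of \cite[\S7.3]{BLSWZ}. The first supplies the case that was postponed in the proof of Theorem \ref{complete}.

\begin{example}\label{six}
There are four isomorphism classes of simple arrangements of six pseudolines \cite{Gr}. If we record a chamber by its cyclic sign changes, the projective chambers of the cyclic arrangement become the subsets of $\Z/6$ of size $0$ or $2$. The triangles are the sets $\{a,a+1\}$, and flipping one replaces it by $\{a-1,a,a+1,a+2\}$. The triangles with $a=0,2,4$ have no common vertices, so we can flip any number of them.

For a subset $K\subseteq\Z/6$, taken up to complement, sum $(-1)^{|K\cap C|}$ over the chambers $C$. The number of $K$ for which the sum is $\pm6$ is an affine invariant of $\T(\A)$. Before any flips, the sum is $6$, $0$, $-2$ for $|K|=1,2,3$. The flip at $a$ adds $-2(-1)^{|K\cap\{a,a+1\}|}$ if $K$ contains exactly one of $a-1$ and $a+2$, and otherwise adds nothing. After the flip at $0$, the sum is $\pm6$ only for $K=\{0\},\{1\},\{3\},\{4\}$. After the flips at $0$ and $2$, it is $\pm6$ only for $K=\{0\},\{3\},\{2,3,4\}$. After all three flips it is never $\pm6$. The invariant thus takes the values $6,4,3,0$, and distinguishes the four classes.
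\end{example}

\begin{example}\label{flips}
Fix $r=d+1\geq3$ and $n\geq2r+4$. Let $J$ be a set of integers such that the intervals $[a,a+r]$, for $a\in J$, are disjoint and contained in $[1,n-1]$. Put $K_a=\{a+1,\ldots,a+r\}$. For small $\delta>0$, let $p_{a+j}=a+1+j\delta$ when $a\in J$ and $1\leq j\leq r$, and let $p_i=i$ for all other $i\leq n$. Take the linear forms with coefficient vectors $(1,p_i,\ldots,p_i^d)$, and for each $a\in J$ subtract $2\,d!\,\delta^d$ from the last coefficient of the form numbered $a+r$. Call the resulting arrangement $\A_J$.

Expand the determinant indexed by an $r$-set $S$ along the last coordinate. Relative to the Vandermonde term, the correction coming from $a+r\in S$ has order $\delta^{\,r-|S\cap K_a|}$, and for $S=K_a$ it is $-2$ times that term. So $\A_J$ is generic, and its only negative determinants are those indexed by the $K_a$. Its signed circuits alternate, except that in $K_a\cup\{j\}$ the sign at $j$ is reversed.

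Record a sign vector $u$ by its first entry and its set of sign changes $\{i\mid u_i\neq u_{i+1}\}\subseteq[1,n-1]$. This is a linear change of coordinates over $\Ft$. If $u$ alternates on no $K_a$, then it is a chamber exactly when it has at most $d$ sign changes. If $u$ alternates on $K_a$ and is a chamber, then the circuits $K_a\cup\{j\}$ force its set of sign changes to be $[a,a+r]$. The number of chambers does not depend on $J$, so all of these possibilities occur. The chambers therefore correspond to the subsets of size at most $d$, with $[a+1,a+r-1]$ replaced by $[a,a+r]$ for each $a\in J$. Up to a permutation of $[1,n-1]$, this collection depends only on $|J|$. By Theorem \ref{complete}, so does the equivariant homotopy type of $\M(\A_J)$.

The oriented matroid, on the other hand, nearly determines $J$. For $i<j$, divide the $d$-sets $v$ of other hyperplanes into two classes, according to the sign of $\omega_i\omega_j$ on the line $H_v$. Let $\mu(i,j)$ be the size of the smaller class; it is unaffected by reorientation. For $J=\emptyset$, the sign is given by the parity of the number of elements of $v$ between $i$ and $j$. In that case $\mu=0$ for cyclically adjacent pairs. For other pairs $\mu\geq\binom{n-4}{d-1}\geq n-4$, as one sees by exchanging a fixed element between $i$ and $j$ with a fixed element outside. For general $J$, the sign changes only if $v\cup\{i\}$ or $v\cup\{j\}$ is some $K_a$, which happens for at most two $v$. Hence the pairs with $\mu\leq1$ are the edges of the $n$-cycle, and those with $\mu=1$ are the edges $\{a,a+1\}$ and $\{a+r,a+r+1\}$ for $a\in J$. It follows that each isomorphism class of oriented matroids arises from at most $2n$ sets $J$.

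For $J=\{1,r+2\}$ two of the edges with $\mu=1$ are adjacent, and for $J=\{1,r+3\}$ no two are. These two oriented matroids are therefore not isomorphic; the smallest such pair consists of ten planes in $\R^3$.
\end{example}

There are $\binom{n-1-kr}{k}$ sets $J$ of size $k$, and taking $k=\lfloor(n-1)/(r+2)\rfloor$ makes this at least $2^k$. We have proved the following.

\begin{corollary}
Let $r\geq3$ and $n\geq2r+4$. There are at least
$$\max\Big\{2,\ \tfrac{1}{2n}\,2^{\lfloor(n-1)/(r+2)\rfloor}\Big\}$$
generic arrangements of $n$ hyperplanes in $\R^r$ whose oriented matroids are pairwise nonisomorphic, and whose complexified complements are all equivariantly homotopy equivalent.
\end{corollary}

Uniform matroids of positive rank and corank are connected, so these are counterexamples to the conjecture of \cite{P1}. They also show that the reconstruction theorem of \cite{YY} for filtered rings fails in characteristic $2$. Our proof of Theorem \ref{complete} depends on the fundamental group being abelian and the universal cover being highly connected, and we do not know what happens without genericity.

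\begin{problem}
Do there exist real arrangements with isomorphic equivariant Orlik-Solomon algebras whose complexified complements are not equivariantly homotopy equivalent?
\end{problem}

\end{document}
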